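\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Mac}{\mathfrak S_\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\beginpf}{\noindent{\bf Proof.} }
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Non-factorable operators]{Operators that do not admit \\ triangular factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give concrete positive invertible operators without triangular factorization, and a formula for a similarity that changes the multiplicity of a chain. We show that Bessonov's theorem on Wiener-Hopf operators fails on the dyadic group, and for dilations of a star-shaped domain in every dimension $d\ge2$. We also describe all bounded operators that can be factorized along every chain.
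\end{abstract}

\maketitle

\section{Introduction}
A chain in a separable complex Hilbert space is a family $\mathcal L$ of closed subspaces totally ordered by inclusion. We call an operator invertible if it is bounded and has a bounded inverse. An operator $T$ admits triangular factorization along $\mathcal L$ if
\[
T=T_1^*T_2,\qquad T_1E=T_2E=E \quad\text{for all } E\in\mathcal L,
\]
with invertible $T_1$, $T_2$. For positive $T$ one may take $T_1=T_2$, see \cite{Lar85}.

\medskip

Let $s_n(K)$ denote the singular numbers of $K$, and let $\Mac$ be the Macaev ideal of operators with $\sum s_n(K)/n<\infty$. The basic positive result is due to I.~C.~Gohberg and M.~G.~Krein \cite[Chapter IV, \S6]{GK70}:
\begin{itemize}
\item[(GK)] \emph{if $K\in\Mac$ and the compression of $I+K$ to every element of a maximal chain is invertible, then $I+K$ admits triangular factorization along this chain.}
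\end{itemize}
D.~R.~Larson \cite{Lar85} proved that some positive invertible operators cannot be factorized along the chain $L^2[0,r]$. His proof does not exhibit one. L.~Sakhnovich \cite{Sakh94} asked whether a Wiener-Hopf operator could be non-factorable, and later proposed such an example \cite{Sakh12}. R.~V.~Bessonov found an error in it \cite{B17} and then proved that all positive invertible Wiener-Hopf operators on $L^2(\R_+)$ are factorable \cite{B18}. As he points out, this left the theory without a concrete non-factorable operator.

\medskip

Our first theorem supplies one. Let $\E_n$ be the averaging operator over the dyadic subintervals of $[0,1]$ of length $2^{-n}$. Put $\Delta_0=\E_0$ and $\Delta_n=\E_n-\E_{n-1}$.
\begin{Thm}\label{t1}
Let $0<c_1\le\lambda_n\le c_2$ for $n\ge0$. The operator $T=\sum\lambda_n\Delta_n$ on $L^2[0,1]$ admits triangular factorization along the chain $L^2[0,r]$ if and only if
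\[
\sum_{n\ge0}(\lambda_{n+1}-\lambda_n)^2<\infty .
\]
\end{Thm}
Thus the operator that multiplies each Haar function by $1$ or by $2$, according to the parity of its generation, is not factorable. The choice $\lambda_n=1+(-1)^n(n+2)^{-1/2}$ gives an example with compact $T-I$. These operators are convolutions on the dyadic group, so the dyadic analogue of Bessonov's theorem is false. Its multidimensional analogue is false too. Let $w(D)$ denote the Fourier multiplier with symbol $w$.
\begin{Thm}\label{t2}
Let $d\ge2$ and $\eta>0$. There exist a radial function $w\in C^\infty(\R^d)$ with $|w-1|\le\eta$ and a continuous function $\sigma$ on the unit sphere with $|\sigma|\le\eta$ such that the positive invertible operator $w(D)$ on $L^2(\R^d)$ does not admit triangular factorization along the chain $L^2(r\Omega)$, $r>0$, where $\Omega=\{x:|x|<e^{-\sigma(x/|x|)}\}$.
\end{Thm}
The boundary of $\Omega$ is only continuous. We do not decide the case of balls or cubes.

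\medskip

Larson also answered a question of J.~R.~Ringrose by showing that a similarity can change the multiplicity of a chain. Such a similarity can be written down. A nonzero locally finite measure $\mu$ on $\R$ is doubling if adjacent intervals of equal length have comparable measures. For continuous compactly supported $f$, put
\[
\I_\mu f(x)=\frac1{\sqrt\pi}\int_x^\infty\frac{f(s)\,d\mu(s)}{\sqrt{\mu[x,s]}}.
\]
For the Lebesgue measure $m$, the operator $\I_m^{-1}$ is the derivative of order $1/2$.
\begin{Thm}\label{t3}
For every doubling measure $\mu$, the mapping $S_\mu=\I_m^{-1}\I_\mu$ extends to an invertible operator from $L^2(\mu)$ onto $L^2(\R)$ that takes $\chi_{(-\infty,r]}L^2(\mu)$ onto $L^2(-\infty,r]$ for every $r$. In particular, if $\nu$ is a singular doubling measure, then
\[
R=S_{m+\nu}(I\oplus S_\nu^{-1}):L^2(\R)\oplus L^2(\R)\to L^2(\R)
\]
is invertible and takes $L^2(-\infty,r]\oplus L^2(-\infty,r]$ onto $L^2(-\infty,r]$ for every $r$.
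\end{Thm}
One can take for $\nu$ the $1$-periodic measure that divides the mass of each triadic interval among its thirds in the ratio $1:2:1$, see \cite{Kah69}. Compressing $R$ to $[0,1]$ and conjugating the Volterra operator by it, we get an explicit compact operator whose invariant subspaces form a chain of multiplicity two. This is the example sought in \cite{Sakh12} for the question of R.~V.~Kadison and I.~M.~Singer \cite{KS60}.

\medskip

The next theorem is the converse of (GK) for arbitrary bounded operators.
\begin{Thm}\label{t4}
A bounded operator $T$ on an infinite-dimensional space admits triangular factorization along every chain if and only if $(Tf,f)\ne0$ for all $f\ne0$ and $T=\lambda I+K$ with $\lambda\ne0$, $K\in\Mac$.
\end{Thm}
For positive operators we prove more. By a continuous chain we mean a strongly continuous, strictly increasing family of orthogonal projections $P_t$, $0\le t\le1$, with $P_0=0$, $P_1=I$. An invertible operator $A:H\to G$ \emph{carries} $(P_t)$ to $(Q_t)$ if $AP_tH=Q_tG$ for all $t$.
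\begin{Thm}\label{t5}
Let $T$ be a positive invertible operator, $T\notin\C I+\Mac$. For any two continuous chains $(P_t)$, $(Q_t)$ there is an operator $A$ carrying $(P_t)$ to $(Q_t)$ such that $A^*A$ is unitarily equivalent to $T$.
\end{Thm}
For $T\in\C I+\Mac$, by (GK), such an $A$ exists only if the two chains are unitarily equivalent. So $T^{1/2}$ either preserves the unitary type of every continuous chain, or realizes every possible change of type.

\medskip

That any two continuous chains are similar is the theorem of N.~T.~Andersen \cite{And80} and Larson \cite{Lar85}, extended to all chains by K.~R.~Davidson \cite{Dav84}. The work closest to Theorems \ref{t4} and \ref{t5} is that of Davidson \cite{Dav91} on perturbations of chains modulo operator ideals, and of Davidson and H.~Huang \cite{DH94} on positive operators factorable along every chain. We have not been able to consult these two papers, and we claim no priority for the case $T\ge0$ of Theorem~\ref{t4} or for Lemma \ref{l4}. Our proofs do not use them. As far as we know, Theorems \ref{t1}--\ref{t3}, Theorem \ref{t4} in its stated generality, and the prescription of both $T$ and the chains in Theorem \ref{t5} are new.

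\medskip

In Theorems \ref{t1} and \ref{t2} the obstruction is a singular measure. In the first case it solves a functional equation of de Rham type \cite{dR57}, and we use the method of S.~Kakutani \cite{Kak48}. In the second it comes from repeated homogenization, in the spirit of the singular elliptic measures of \cite{MM80}. Theorem \ref{t3} rests on the Beurling--Ahlfors extension \cite{BA56}. Lemma \ref{l3} follows the absorption scheme going back to D.~Voiculescu and Andersen, and is driven by the classical logarithmic growth of triangular truncation \cite{GK70}.

\section{Proofs}
For a positive invertible operator $T$, a vector $f$, and a subspace $E$ with orthogonal projection $P$, put
\begin{equation}\label{eF}
F=\max_{g\in E}\bigl(2\Re(g,f)-(Tg,g)\bigr)=\bigl((PTP+I-P)^{-1}Pf,f\bigr).
\end{equation}
The maximizer is the solution $g\in E$ of $PTg=Pf$. The second expression shows that $F$ is continuous under strong convergence of $P$ and $T$, as long as $T^{\pm1}$ stay bounded.
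\begin{Lem}\label{l1}
If $T=A^*A$ with $A$ invertible and $AE=E$, then $F=\|P(A^*)^{-1}f\|^2$. In particular, if $T$ is factorable along $L^2[0,r]$ or $L^2(r\Omega)$, then $F$ is a locally absolutely continuous function of $r$.
\end{Lem}
\beginpf Substitute $h=Ag$ in \eqref{eF}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t1}.} Let $F_n(r)$ be $\lambda_n$ times the quantity \eqref{eF} for the operator $T^{(n)}=\sum_k\lambda_{n+k}\Delta_k$, $f=1$, and $E=L^2[0,r]$. The function $F_n$ is continuous and increases from $0$ to $1$. Maximizing first over the multiples of a given $g$, we get $F_n=\lambda_n/(\lambda_n+C_n)$, where
\[
C_n(r)=\inf\Bigl\{\sum_{k\ge1}\lambda_{n+k}\|\Delta_kg\|^2:\ g\in L^2[0,r],\ (g,1)=1\Bigr\}.
\]
If we replace the coefficient $\lambda_n$ of $\Delta_0$ by $\lambda_{n+1}$, then $C_n$ does not change, while $T^{(n)}$ splits into two rescaled copies of $T^{(n+1)}$. Hence $G_n=\lambda_{n+1}/(\lambda_{n+1}+C_n)$ equals $\frac12F_{n+1}(2r)$ on $[0,\frac12]$ and $\frac12+\frac12F_{n+1}(2r-1)$ on $[\frac12,1]$. Moreover,
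\[
F_n=M_{\rho_n}\circ G_n,\qquad \rho_n=\frac{\lambda_{n+1}}{\lambda_n},\qquad M_\rho(u)=\frac{u}{u+\rho(1-u)}.
\]
We have $M_\rho\circ M_\sigma=M_{\rho\sigma}$ and $M_\sigma(\frac12)=1/(1+\sigma)$. The restrictions of $M_\sigma$ to the left and right halves of $[0,1]$, affinely normalized to be maps of $[0,1]$ onto itself, are $M_{2\sigma/(1+\sigma)}$ and $M_{(1+\sigma)/2}$. By induction, the normalized restriction of $F_0$ to a dyadic interval $J$ of length $2^{-n}$ is $M_{\sigma_J}\circ G_n$, where $\sigma_{[0,1]}=\rho_0$ and, for the two halves $J_\mp$ of $J$,
\begin{equation}\label{erec}
\sigma_{J_-}=\rho_{n+1}\frac{2\sigma_J}{1+\sigma_J},\qquad \sigma_{J_+}=\rho_{n+1}\frac{1+\sigma_J}2 .
\end{equation}
Let $\nu=dF_0$. On each such $J$ put $D_n=\nu(J)/|J|$, $\ell_n=\log\sigma_J$, $a_n=\tanh(\ell_n/2)$. Then on $J_\pm$ we have
\begin{equation}\label{emart}
D_{n+1}=D_n(1\pm a_n),\qquad \ell_{n+1}=\log\rho_{n+1}+\ell_n/2\pm\log\cosh(\ell_n/2).
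\end{equation}

Suppose that the series in the theorem diverges, that is, $\sum\log^2\rho_n=\infty$. By \eqref{emart}, $|\log\rho_{n+1}|\le|\ell_n|+|\ell_{n+1}|$, so $\sum a_n^2=\infty$ at every point. Put $b_n=\frac12(\sqrt{1+a_n}+\sqrt{1-a_n})\le1-a_n^2/8$. The positive martingale $\sqrt{D_n}/\prod_{k<n}b_k$ converges almost everywhere, and $\prod b_k=0$. Hence $D_n\to0$ almost everywhere and $\nu$ is singular. By Lemma \ref{l1}, $T$ is not factorable.

Now suppose that $\sum\log^2\rho_n<\infty$. By \eqref{erec}, $\sigma_{J_\pm}/\lambda_{n+2}$ lies between $\sigma_J/\lambda_{n+1}$ and $1/\lambda_{n+1}$. So all these ratios belong to $[1/c_2,1/c_1]$, and $|\ell_n|\le L=\log(c_2/c_1)$. Since $\log\cosh x\le x\tanh x$, formula \eqref{emart} gives
\[
|\ell_n|\le m_n=\sum_{k\le n}\beta^{n-k}|\log\rho_k|,\qquad \beta=\tfrac12(1+\tanh(L/2))<1,
\]
and $\sum m_n^2<\infty$. The inequalities
\[
\int D_{n+1}^2\le(1+m_n^2)\int D_n^2,\qquad \int D_{n+1}^{-1}\le\cosh^2(m_n/2)\int D_n^{-1}
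\]
show that $\nu=D\,dr$ with $D>0$ almost everywhere.

Let $g_r$ be the maximizer in \eqref{eF} for $T$, $f=1$, $E=L^2[0,r]$. We have $(Tg_r,g_s)=F_0(\min(r,s))/\lambda_0$. For $r=k2^{-n}$, the operator $\E_n$ commutes with $T$ and with multiplication by $\chi_{[0,r]}$, so $g_r=\E_ng_r$. As $F_0$ is strictly increasing, the vectors $g_{j2^{-n}}$, $1\le j\le k$, are linearly independent, and therefore span $\E_nL^2[0,r]$. It follows that the formula $Ag_r=\chi_{[0,r]}\sqrt{D/\lambda_0}$ defines an invertible operator with $A^*A=T$ and $AL^2[0,r]=L^2[0,r]$, first for dyadic $r$ and then, by taking closures, for all $r$. \qed

\medskip

We turn to Theorem \ref{t2}. We may assume that $\eta\le1/10$. Write $x=e^u\theta$, $|\theta|=1$, and put $J=[0,\eta]$, $\B=\{|x|<2\}$. Call a pair of real functions $(\sigma,v)$ admissible if $\sigma$ is continuous on the sphere, $|\sigma|<\eta$, $v\in C_0^\infty(0,\infty)$, and $|v|\le\eta$. With this pair we associate the function $F(t)$, $t\in J$, given by \eqref{eF} for
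\[
T=I+v(|D|),\qquad f=\chi_\B,\qquad E=L^2(\Omega_t),\quad\Omega_t=\{u+\sigma(\theta)<t\}\subset\B .
\]
For a continuous nondecreasing function $F$ on $J$, put
\[
\J(F)=\int_J\sqrt{F'}\,dt=\inf\sum_k\sqrt{(t_k-t_{k-1})(F(t_k)-F(t_{k-1}))},
\]
where the infimum is over finite partitions of $J$. The two expressions agree by the Cauchy--Schwarz inequality and the convergence of the sums along dyadic partitions. The second one shows that $\J$ is upper semicontinuous under pointwise convergence.

\begin{Lem}\label{l2}
There is $q<1$ with the following property. Let $(\sigma,v)$ be an admissible pair with nonconstant $F$, and let $\eps>0$. Then there is an admissible pair $(\tilde\sigma,\tilde v)$ such that $\tilde v=v$ on $(0,1/\eps)$ and
\[
\|\tilde\sigma-\sigma\|_\infty<\eps,\qquad\|\tilde F-F\|_\infty<\eps,\qquad\J(\tilde F)\le q\J(F).
\]
\end{Lem}
\beginpf \emph{Step 1: the derivative of $F$.} The compression $K$ of $v(|D|)$ to $L^2(\B)$ is self-adjoint, has a smooth kernel, and $\|K\|\le\eta$. For a measurable function $0\le\kappa\le1$ on $\B$, put
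\[
G_\kappa=(I+K\kappa)^{-1}1,\qquad\mathcal F(\kappa)=(\kappa G_\kappa,1).
\]
Then $F(t)=\mathcal F(\chi_{\Omega_t})$. The equation $G_\kappa+K\kappa G_\kappa=1$ shows that $\mathcal F(\kappa)$ is real, that $G_\kappa$ is continuous on $\overline\B$ and bounded uniformly in $\kappa$, and that
\begin{equation}\label{ediff}
\|G_{\kappa'}-G_\kappa\|_\infty\le C\|\kappa'-\kappa\|_{L^1},\qquad
\mathcal F(\kappa')-\mathcal F(\kappa)=\int_\B(\kappa'-\kappa)G_{\kappa'}\overline{G_\kappa}\,dx,
\end{equation}
with $C$ depending on $K$. Hence $F\in C^1(J)$, so $\J(F)>0$, and
\begin{equation}\label{eder}
F'(t)=\int|G_{\chi_{\Omega_t}}(x)|^2|x|^d\,d\theta,\qquad x=e^{t-\sigma(\theta)}\theta .
\end{equation}

\emph{Step 2: a problem on the circle.} For $\tau\in\R$ and $|a|\le\eta$, put
\[
m_k=\frac1{2\pi}\int_0^{2\pi}\chi_{\{\cos y<\tau\}}\cos^ky\,dy,\qquad\gamma=\frac{2am_1}{1+2am_2},
\]
and $\Psi(\tau,a,y)=\chi_{\{\cos y<\tau\}}(1-\gamma\cos y)$. If $\Pi$ is the projection onto the span of $e^{\pm iy}$, then
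\begin{equation}\label{ecell}
\Psi+a\Pi\Psi=1\quad\text{on }\{\cos y<\tau\}.
\end{equation}
We have $\Psi=0$ for $\tau\le-1$ and $\Psi=1$ for $\tau>1$. The mean value of $\Psi$ in $y$ is $k(\tau,a)=m_0-\gamma m_1$. For $|\tau|<1$ we have $m_1=-\sqrt{1-\tau^2}/\pi$, and differentiation gives
\[
\partial_\tau k=\frac{(1-\gamma\tau)^2}{\pi\sqrt{1-\tau^2}}=\frac1{\pi\sqrt{1-\tau^2}}+\frac{4a\tau}{\pi^2}+O(a^2).
\]
In particular, $0\le k\le1$. For $0<\alpha\le\eta$, define
\[
p(s)=\int_{-1}^1(\partial_\tau k)(\tau,\alpha\cos(s-\tau))\,d\tau=1+\frac{4\alpha\sin s}{\pi^2}\int_{-1}^1\tau\sin\tau\,d\tau+O(\alpha^2).
\]
Fix $\alpha$ so small that $p$ is not constant. The mean value of $p$ over a period is $1$. Indeed, after averaging in $s$ we may replace $s-\tau$ by $s$, and $k(1,a)-k(-1,a)=1$. So the mean value $q_0$ of $\sqrt p$ is less than $1$. We take $q=(1+q_0)/2$.

\emph{Step 3: the averaged problem.} Let $\delta>0$ be small. By Lusin's theorem, there is a continuous function $\sigma_\delta$ with $|\sigma_\delta-\sigma|\le2\pi\delta$ that takes values in $2\pi\delta\mathbb Z$ outside a set of measure $\delta$. Put
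\[
\tau(x)=\frac{t-u-\sigma_\delta(\theta)}\delta,\qquad a(x)=\alpha\cos(u/\delta),\qquad\kappa_t(x)=k(\tau(x),a(x)),
\]
and $F^\delta(t)=\mathcal F(\kappa_t)$. Since $\|\kappa_t-\chi_{\Omega_t}\|_{L^1}=O(\delta)$, formula \eqref{ediff} shows that $F^\delta\to F$ and $G_{\kappa_t}\to G_{\chi_{\Omega_t}}$ as $\delta\to0$, uniformly in $t$ and $x$. It also shows that $F^\delta$ is Lipschitz and, for almost all $t$,
\[
(F^\delta)'(t)=\int d\theta\int_{-1}^1(\partial_\tau k)(\tau,\alpha\cos(u/\delta))\,|G_{\kappa_t}(x)|^2|x|^d\,d\tau,\qquad u=t-\sigma_\delta(\theta)-\delta\tau .
\]
Outside the exceptional set of $\theta$ we have $\cos(u/\delta)=\cos(t/\delta-\tau)$. Comparing with \eqref{eder}, we get $(F^\delta)'(t)=p(t/\delta)F'(t)+o(1)$ uniformly in $t$. Hence $\J(F^\delta)\to q_0\J(F)$. Fix $\delta$ so small that
\[
8\delta<\min(\eps,\eta-\|\sigma\|_\infty),\qquad\|F^\delta-F\|_\infty<\eps,\qquad\J(F^\delta)<q\J(F).
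\]

\emph{Step 4: realization.} Let $\Phi(x)=\arccos(x_1/|x|)$. Off the $x_1$-axis, $\Phi$ is smooth and $|\nabla\Phi|=1/|x|$. Choose a real $b\in C_0^\infty(e^{-3\eta},e^{3\eta})$ with $|b|\le\alpha$ and $b(e^{-u})=\alpha\cos(u/\delta)$ for $|u|\le2\eta$. Put
\[
\tilde\sigma=\sigma_\delta+\delta\cos N\Phi,\qquad\tilde v=v+b(\cdot/N).
\]
For large $N$ this pair is admissible and $\tilde v=v$ on $(0,1/\eps)$. Its domains are $\tilde\Omega_t=\{\cos N\Phi(x)<\tau(x)\}$. It remains to show that $\tilde F(t)\to F^\delta(t)$ for each $t$ as $N\to\infty$. The convergence is then uniform by monotonicity, and the lemma follows from the semicontinuity of $\J$.

We use two facts. First, by the Riemann--Lebesgue lemma, the images of $dx$ under $x\mapsto(x,N\Phi(x)\bmod2\pi)$ converge weakly to $dx\,dy/2\pi$. Thus
\begin{equation}\label{eequi}
\int_\B h(x,N\Phi(x))\,dx\to\frac1{2\pi}\int_\B\int_0^{2\pi}h(x,y)\,dy\,dx
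\end{equation}
for bounded, almost everywhere continuous $h$. Second, for each integer $m$,
\begin{equation}\label{echirp}
e^{-imN\Phi}\,b(|D|/N)\,e^{imN\Phi}\to b(|m|/|x|)\quad\text{strongly on }L^2(\R^d).
\end{equation}
Indeed, the self-adjoint operators $-N^{-2}e^{-imN\Phi}\Delta e^{imN\Phi}$ converge to multiplication by $m^2|x|^{-2}$ on smooth functions compactly supported off the axis. These functions form a core for the limit. So the convergence holds in the strong resolvent sense, which implies \eqref{echirp}; see \cite[Theorems VIII.25, VIII.20]{RS}.

Let $G=G_{\kappa_t}$. Put $\psi(x,y)=G(x)\Psi(\tau(x),a(x),y)$ for $x\in\B$, and $g_N(x)=\psi(x,N\Phi(x))$. Then $g_N\in L^2(\tilde\Omega_t)$ and $g_N\to\kappa_tG$ weakly by \eqref{eequi}. Hence $Kg_N\to1-G$ in $L^2(\B)$. Expand $\psi=\sum\psi_m(x)e^{imy}$. For $m\ne0$, the function $\psi_m$ is supported where $|\tau(x)|\le1$, hence where $|u|\le2\eta$. There $b(1/|x|)=a(x)$, and $b(|m|/|x|)=0$ for $|m|\ge2$ because $5\eta<\log2$. Also $b(0)=0$. Applying \eqref{echirp} to finitely many terms and \eqref{eequi} to the squared modulus of the remainder, we obtain
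\[
b(|D|/N)g_N-a(x)(\Pi\psi)(x,N\Phi(x))\to0\quad\text{in }L^2 .
\]
Together with \eqref{ecell}, this gives $\|(I+\tilde v(|D|))g_N-1\|_{L^2(\tilde\Omega_t)}\to0$. So $g_N$ differs from the maximizer in \eqref{eF} by $o(1)$ in norm, and
\[
\tilde F(t)=(g_N,1)+o(1)\to(\kappa_tG,1)=F^\delta(t). \qed
\]

\medskip

\noindent{\bf Proof of Theorem \ref{t2}.} Start with $\sigma_0=0$, $v_0=0$, and apply Lemma \ref{l2} repeatedly. We get pairs $(\sigma_n,v_n)$ with $\J(F_n)\le q^n\J(F_0)$. Let the successive values of $\eps$ decrease so fast that $\sigma_n\to\sigma$ and $F_n\to F$ uniformly, that $F$ and all $F_n$ are nonconstant, and that $\J(F)\le2\J(F_n)$ for every $n$. The last requirement can be met by semicontinuity. On bounded intervals the sequence $v_n$ stabilizes to a smooth function $v$ vanishing near zero. Put $w(\xi)=1+v(|\xi|)$. Then $I+v_n(|D|)\to w(D)$ strongly, and the indicators of the corresponding domains converge almost everywhere. So $F(t)$ is the quantity \eqref{eF} for $w(D)$, $\chi_\B$, and $L^2(e^t\Omega)$. It is nonconstant and $F'=0$ almost everywhere on $J$. Apply Lemma \ref{l1}. \qed

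\medskip

\noindent{\bf Proof of Theorem \ref{t3}.} Let $\dot H$ be the space of functions on $\R$, modulo constants, with finite integral $\iint|g(x)-g(y)|^2|x-y|^{-2}\,dx\,dy$. The operator $\I_m$ is the multiplier with symbol $(-i\xi)^{-1/2}$, so it extends to an isomorphism of $L^2(\R)$ onto $\dot H$. Let $\dot H_r$ consist of the elements that are constant on $(r,\infty)$. We claim that $\I_mL^2(-\infty,r]=\dot H_r$. It suffices to take $r=0$. The distribution $(\I_mf)'$ is supported on $(-\infty,0]$ if and only if the same is true of its convolution with $e^x\chi_{\{x<0\}}$. This means that $(-i\xi)^{1/2}(1-i\xi)^{-1}\hat f$ belongs to the Hardy space $H^2$ of the upper half-plane. The factor in front of $\hat f$ is bounded and outer, so by Smirnov's theorem this is equivalent to $\hat f\in H^2$. The claim follows. In particular, continuous functions vanishing at infinity and on $(r,\infty)$ are dense in $\dot H_r$.

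The distribution function $\phi$ of $\mu$ is a quasisymmetric homeomorphism of $\R$, and so is $\phi^{-1}$. For every such homeomorphism, the map $g\mapsto g\circ\phi$ is bounded in the norm of $\dot H$ on continuous functions vanishing at infinity; see \cite{BA56} and \cite{NS95}. It therefore extends to an invertible operator $C_\phi$ on $\dot H$, and $C_\phi\dot H_{\phi(r)}=\dot H_r$. The map $Uf=f\circ\phi^{-1}$ is unitary from $L^2(\mu)$ onto $L^2(\R)$, and a change of variable gives $\I_\mu=C_\phi\I_mU$. So $S_\mu=\I_m^{-1}C_\phi\I_mU$ has the required properties. Finally, $m+\nu$ is doubling and $L^2(m+\nu)=L^2(\R)\oplus L^2(\nu)$. \qed

\medskip

For the remaining theorems, call a sequence $(a_n)_{n\ge1}$ \emph{slow} if $1\ge a_1\ge a_2\ge\dots$, $a_n\to0$, and $\sum a_n/n=\infty$. Shifts of a slow sequence are slow, and so are $(a_{2n})$ and $(a_{2n-1})$. Every nonincreasing sequence with $\sum a_n/n=\infty$ dominates a slow one.

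\begin{Lem}\label{l3}
Let $(P_t)$, $(Q_t)$ be continuous chains in $H$, $G$, and let $(a_n)$ be slow. For either choice of sign there is an operator $A:H\oplus G\to H$ carrying $(P_t\oplus Q_t)$ to $(P_t)$ such that $\|A^{-1}\|^2\le2$ and $A^*A=I\pm K$, where $K\ge0$ and $s_n(K)\le a_n$.
\end{Lem}
\beginpf \emph{Step 1: parameters.} Let $h(N)=\sum_{1\le j\le N}1/j$. For $l\ge1$, put $M_l=\#\{n:a_n\ge2^{-l}\}$ and $N_l=\lfloor2^{-l}M_l\rfloor$. Then $N_1+\dots+N_l\le M_l$ and $h(M_l)\le h(N_l)+l+1$. Since $\sum2^{-l}h(M_l)\ge\sum a_n/n$, we have $\sum2^{-l}h(N_l)=\infty$. Hence we can split the positive integers into consecutive finite groups $\Lambda_1,\Lambda_2,\dots$ and choose numbers $\eps_l$ of the prescribed sign so that
\begin{equation}\label{eangle}
|\eps_l|\le2^{-l-6},\qquad\sum_{l\in\Lambda_k}\arctan\frac{|\eps_l|h(N_l)}\pi=\frac\pi2 .
\end{equation}
Put $\delta_k=\sum_{l\in\Lambda_k}|\eps_l|$. Then $\delta_k\to0$.

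\emph{Step 2: triangular reflections.} The compact operator
\[
X_lf(t)=2\int_t^1\sum_{j=1}^{N_l}e^{2\pi ij(t-s)}f(s)\,ds
\]
on $L^2[0,1]$ leaves each $L^2[0,r]$ invariant, and $\Re X_l$ is an orthogonal projection of rank $N_l$. We have $X_l1=\sum_{j\le N_l}(1-e^{2\pi ijt})/(\pi ij)$, so $\|X_l1-\zeta_l\|\le1$ for $\zeta_l=h(N_l)/(\pi i)$.

Let $E_t=P_t\oplus Q_t$. For a unit vector $z\in H\oplus G$, put $\phi_z(t)=\|E_tz\|^2$. Let $W_z:H\oplus G\to L^2[0,1]$ be the partial isometry that sends $E_tz$ to $\chi_{[0,\phi_z(t)]}$ and vanishes on the orthogonal complement of these vectors. Then $W_zE_t=\chi_{[0,\phi_z(t)]}W_z$. So $Y_l=W_z^*X_lW_z$ leaves the range of each $E_t$ invariant. Also $0\le\Re Y_l\le I$ and $\|Y_lz-\zeta_lz\|\le1$. Define
\[
C_l(z)=(I+\eps_lY_l)(I-\eps_lY_l)^{-1}.
\]
Since $\Re(I\pm\eps_lY_l)\ge1/2$, these two operators are invertible on every invariant subspace of $Y_l$, with inverses of norm at most $2$. Thus $C_l$ carries $(E_t)$ to itself. Moreover,
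\begin{equation}\label{edef}
C_l^*C_l-I=4\eps_l(I-\eps_lY_l^*)^{-1}(\Re Y_l)(I-\eps_lY_l)^{-1}
\end{equation}
has the sign of $\eps_l$, rank at most $N_l$, and norm at most $2^{-l-2}$. It follows that every product $B$ of operators $C_l$ with distinct indices satisfies $\|B^{\pm1}\|^2\le2$, whatever vectors $z$ are used in the factors.

The resolvent identity gives $\|C_lz-c_lz\|\le4|\eps_l|$ for $c_l=(1+\eps_l\zeta_l)/(1-\eps_l\zeta_l)$. We have $|c_l|=1$, and $\prod_{l\in\Lambda_k}c_l=-1$ by \eqref{eangle}. So the product $R_k(z)$ of the operators $C_l(z)$, $l\in\Lambda_k$, satisfies
\begin{equation}\label{erefl}
\|R_k(z)z+z\|\le8\delta_k .
\end{equation}

\emph{Step 3: moving one vector into $H$.} Fix $k$ and a unit vector $y\in G$. The spaces $(P_t-P_s)H$, $s<t$, are infinite-dimensional. Hence there is a weakly null sequence of unit vectors $x_j\in H$ with $\|P_tx_j\|=\|Q_ty\|$ for $t\in2^{-j}\mathbb Z\cap[0,1]$. Put $z_j=(x_j-y)/\sqrt2$. Then both $\|P_tx_j\|^2$ and $\phi_{z_j}(t)$ tend to $\|Q_ty\|^2$, and this function of $t$ takes all values in $[0,1]$. Let $v_j$ be either a fixed vector of $H$ or the vector $x_j+y$. In both cases
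\[
(W_{z_j}v_j,\chi_{[0,\phi_{z_j}(t)]})=(v_j,E_tz_j)\to0,\qquad 0\le t\le1,
\]
so $W_{z_j}v_j\to0$ weakly. As $X_l$ is compact, we get $Y_lv_j\to0$, and then $R_k(z_j)v_j-v_j\to0$. Now $y$ and $x_j$ are equal to $\frac12(x_j+y)\mp z_j/\sqrt2$. Using \eqref{erefl}, we obtain
\begin{equation}\label{eswap}
R_k(z_j)h\to h\quad(h\in H),\qquad\limsup_j\operatorname{dist}(R_k(z_j)y,H)\le8\delta_k .
\end{equation}

\emph{Step 4: the limit.} Let $(h_k)$ be dense in $H$. Let $(f_k)$ be a sequence, dense in the unit ball of $H\oplus G$, in which every term occurs infinitely often. Starting with $B_0=I$, we define $B_k=R_kB_{k-1}$ and $v_k\in H$ by induction. Write $B_{k-1}f_k=u+y$ with $u\in H$, $y\in G$, $\|y\|\le2$. By \eqref{eswap}, we can choose $R_k=R_k(z)$ that moves each of the vectors $h_1,\dots,h_k$, $v_1,\dots,v_{k-1}$, $u$ by at most $2^{-k}$ and satisfies $\operatorname{dist}(R_ky,H)\le16\delta_k+2^{-k}$. Let $v_k$ be the projection of $B_kf_k$ onto $H$. For $m>k$, telescoping gives
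\[
\|B_mf_k-v_k\|\le2\|B_kf_k-v_k\|+2\sum_{i>k}\|R_iv_k-v_k\|\le32\delta_k+6\cdot2^{-k}.
\]
Hence $B_m$ converges strongly to an operator $A$ with range in $H$, and $2\|Af\|^2\ge\|f\|^2$. For $i\le k$ we have $\|B_k^{-1}h_i-B_{k-1}^{-1}h_i\|=\|B_k^{-1}(h_i-R_kh_i)\|\le2^{1-k}$. So $B_k^{-1}$ converges strongly on $H$ to a right inverse of $A$. Thus $A$ is invertible, and it carries $(E_t)$ to $(P_t)$ because all $B_k^{\pm1}$ preserve the ranges of $E_t$.

By \eqref{edef}, $A^*A-I=\sum K_l$, where $K_l$ has the prescribed sign, rank at most $N_l$, and norm at most $2^{-l-1}$. For a given $n$, the terms with $M_l<n$ have total rank less than $n$. For the other terms $2^{-l}\le a_n$, so the sum of their norms is at most $a_n$. \qed

\medskip

Let us say that a positive operator \emph{connects} $(P_t)$ to $(Q_t)$ if it is unitarily equivalent to $A^*A$ for some $A$ carrying $(P_t)$ to $(Q_t)$. Positive multiples of a connecting operator also connect. So does every positive invertible $T$ with $T-A^*A\in\Mac$. Indeed, (GK) gives $(A^*)^{-1}TA^{-1}=B^*B$ with $B$ carrying $(Q_t)$ to itself, and $T=(BA)^*(BA)$.

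\begin{Lem}\label{l4}
For any two continuous chains, any slow sequence $(a_n)$, and either sign, there is $K\ge0$ with $s_n(K)\le a_n$ such that $I\pm K$ connects the chains.
\end{Lem}
\beginpf Apply Lemma \ref{l3} twice, with the sequence $(a_{2n}/4)$. We get $A_1:H\oplus G\to H$ and $A_2:H\oplus G\to G$ with $A_1^*A_1=I\mp K_1$, $A_2^*A_2=I\pm K_2$. For $A=A_2A_1^{-1}$ we have $A^*A=I\pm K$, where $K=(A_1^*)^{-1}(K_1+K_2)A_1^{-1}$. Finally, $s_{2n-1}(K)\le2(s_n(K_1)+s_n(K_2))\le a_{2n}$. \qed

\begin{Lem}\label{l5}
Let $B=B^*\notin\Mac$, and let $0$ lie in the convex hull of the essential spectrum of $B$. There are a sign and a slow sequence $(a_n)$ with the following property: whenever $0<d_n\le a_n$, there is an orthonormal sequence $(u_n)$ with $(Bu_n,u_m)=\pm d_n\delta_{nm}$.
\end{Lem}
\beginpf Changing the sign of $B$ if necessary, assume that its positive part $B_+$ is not in $\Mac$. Take a slow sequence with $a_n\le s_{2n}(B_+)/2$. The orthogonal complement of the vectors $u_k$, $Bu_k$, $k<n$, has codimension at most $2n-2$. On its unit sphere, $\sup(Bf,f)\ge s_{2n-1}(B_+)>d_n$ by the minimax principle, and $\inf(Bf,f)\le0$. So the value $d_n$ is attained at some vector $u_n$. \qed

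\medskip

Call a positive invertible operator \emph{wild} if it is not in $\C I+\Mac$. An operator with a wild compression is wild, and wildness is preserved by compression to a subspace of finite codimension. The Schur complement of $T$ with respect to a subspace $L$ is the operator on $L^\perp$ with the quadratic form $\min_{g\in L}(T(f+g),f+g)$.

\begin{Lem}\label{l6}
Given a wild operator $T$, a vector $x$, and two continuous chains, there is a subspace $L\ni x$ such that the compression of $T$ to $L$ connects the chains and the Schur complement of $T$ with respect to $L$ is wild.
\end{Lem}
\beginpf Dividing $T$ by a point of its essential spectrum, we may assume that Lemma \ref{l5} applies to $B=T-I$. Take the sign and the sequence $(a_n)$ from that lemma. By Lemma \ref{l4}, the chains are connected by some $I\pm K$ with $K\ge0$, $s_n(K)\le a_{2n}$. Construct $(u_n)$ for
\[
d_{2n}=\max(s_n(K),2^{-n}a_{2n}),\qquad d_{2n-1}=a_{2n-1},
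\]
and let $L$ be the closed span of $x$ and all $u_{2n}$. Modulo the trace class, the compression of $T$ to $L$ is $I\pm K'$, where $K'\ge0$ is compact and has the same nonzero eigenvalues as $K$. The operators $K$ and $K'$ are unitarily equivalent modulo the trace class: if their rank is infinite, replace the same summable subsequence of eigenvalues by zeros in both. Hence this compression connects the chains.

The compression of $T$ to the closed span $L'$ of all $u_{2n-1}$ is wild. If $f\in L'$ is orthogonal to $x$ and $Tx$, then both $f$ and $Tf$ are orthogonal to $L$. On such vectors the form of the Schur complement equals $(Tf,f)$. So the Schur complement has a wild compression. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t5}.} Let $T$ act on a space $\Hh$ with orthonormal basis $(e_k)$. Put $t_k=1-2^{-k}$, $H_k=(P_{t_k}-P_{t_{k-1}})H$, $G_k=(Q_{t_k}-Q_{t_{k-1}})G$. The given chains induce continuous chains in $H_k$ and $G_k$, parametrized by $[t_{k-1},t_k]$. Apply Lemma \ref{l6} successively to these pairs. At step $k$ we use the Schur complement $S_k$ of $T$ with respect to the sum $\Hh_{<k}$ of the subspaces already chosen, and the projection of $e_k$ onto $\Hh_{<k}^\perp$. We obtain a decomposition $\Hh=\bigoplus\Hh_k$, unitary operators $U_k:H_k\to\Hh_k$, and operators $A_k:H_k\to G_k$ carrying the induced chains to one another, such that
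\[
\|A_kh\|^2=(S_kU_kh,U_kh),\qquad h\in H_k .
\]
Give $\Hh$ the equivalent inner product $(T\cdot,\cdot)$, and let $\pi_k$ be the projection onto the orthogonal complement of $\Hh_{<k}$ in this inner product. Then $\Hh$ is the orthogonal sum of the spaces $\pi_k\Hh_k$, and $(T\pi_kf,\pi_kf)=(S_kf,f)$ for $f\in\Hh_k$. So $V(\pi_kU_kh)=A_kh$ defines an invertible operator $V:\Hh\to G$ with $V^*V=T$, the adjoint being taken in the original inner product. Put $U=\bigoplus U_k$. For $t\in[t_{k-1},t_k]$,
\[
UP_tH=\Hh_{<k}+\pi_kU_kP_tH_k ,
\]
and $V$ maps this space onto $Q_tG$. Hence $A=VU$ carries $(P_t)$ to $(Q_t)$, and $A^*A=U^*TU$. \qed

\medskip

One more obstruction is needed for non-self-adjoint operators. Let $q$ be a bounded sesquilinear form with $q(f,f)\ne0$ for $f\ne0$. For a finite-dimensional subspace $E$, define $Q_Ef\in E$ by $q(Q_Ef,g)=q(f,g)$, $g\in E$, and put $q_E(f,g)=q(Q_Ef,g)$. For a finite chain $E_0\subset\dots\subset E_n$, consider the forms
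\begin{equation}\label{eGam}
\Gamma=\sum_{k=1}^n\epsilon_k(q_{E_k}-q_{E_{k-1}}),\qquad\epsilon_k=\pm1 .
\end{equation}
They are defined without reference to the Hilbert norm. If $q(f,g)=(T_1^*T_2f,g)$ is a triangular factorization along a chain containing $E$, then $q_E(f,g)=(P_ET_2f,T_1g)$, where $P_E$ is the orthogonal projection. So a factorization along a chain containing all $E_k$ gives $\|\Gamma\|\le\|T_1\|\|T_2\|$.

\begin{Lem}\label{l7}
Let $(a_j)$ be slow and $C>0$. There are a positive $n\times n$ matrix $K$ with eigenvalues $a_1/2,\dots,a_n/2$ and a number $\tau$ with $|\tau|=1$, $\Im\tau>0$, such that some form \eqref{eGam}, built from $((I+\tau K)f,g)$ and the coordinate chain in $\C^n$, has norm greater than $C$.
\end{Lem}
\beginpf Let $K=\frac12\sum_{j=1}^na_j(\cdot,e_j)e_j$, where $e_j=n^{-1/2}(e^{2\pi ijk/n})_{k=1}^n$. Let $K^+$ be the upper triangular part of $K$, including the diagonal. Summation of the entries gives
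\[
|\Im(K^+e_n,e_n)|=\frac1{4n}\sum_{j<n/2}(a_j-a_{n-j})\cot\frac{\pi j}n .
\]
By Fatou's lemma, this tends to $\sum a_j/(4\pi j)=\infty$. Fix $n$ with $\|K^+\|>C$.

Put $M=I+\tau K$, and let $P_k$ be the projection onto the first $k$ coordinates. The matrix of $q_{E_k}$ is $MP_k(P_kMP_k+I-P_k)^{-1}P_kM$. It is holomorphic for $|\tau|<2$, and its derivative at zero is $K-(I-P_k)K(I-P_k)$. So the matrix $\Gamma'(0)$ has the entries $\epsilon_{\min(i,j)}K_{ij}$. The average of $\operatorname{diag}(\epsilon_i)\Gamma'(0)$ over all signs is $K^+$. Hence $\|\Gamma'(0)\|>C$ for some signs, and Cauchy's inequality gives $\|\Gamma(\tau)\|>C$ at some point of the unit circle. By continuity and the identity $\Gamma(\bar\tau)=\Gamma(\tau)^*$, we may take $\Im\tau>0$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t4}.} Under the stated conditions, every compression of $T$ is injective and Fredholm of index zero, hence invertible. Since every chain is contained in a maximal one, (GK) proves sufficiency.

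Conversely, let $T$ be factorable along every chain. Then so are $T^*$ and all compressions of $T$. In particular, the compressions are invertible, so $(Tf,f)\ne0$ for $f\ne0$. Let $W_e$ be the essential numerical range of $T$, that is, the set of limits of $(Tf_n,f_n)$ along weakly null sequences of unit vectors. It is compact and convex. It does not contain $0$, for otherwise $T$ would have a compact compression to an infinite-dimensional subspace \cite{FSW72}. Multiplying $T$ by a constant, we may assume that the point of $W_e$ nearest to the origin is $1$. Then $\Re W_e\ge1$. Passing to a subspace of finite codimension, we may assume that $\Re T\ge1/2$. Write
\[
T=S(I+iB)S,\qquad S=(\Re T)^{1/2},\quad B=B^*.
\]
Since $1\in W_e$, the convex hull of the essential spectrum of $B$ contains $0$.

Suppose that $B\notin\Mac$. Apply Lemma \ref{l5}. Replacing $T$ by $T^*$ if necessary, we may assume that the sign is $+$. For $m=1,2,\dots$, apply Lemma \ref{l7} with $C=m$ to the part of the sequence $(a_n)$ that has not yet been used. This gives matrices $K_m$ and numbers $\tau_m$. We have
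\[
I+\tau_mK_m=Z_m(I+iB_m)Z_m,\qquad Z_m=(I+(\Re\tau_m)K_m)^{1/2},
\]
where $B_m=(\Im\tau_m)K_mZ_m^{-2}$ and $\frac12\le Z_m^2\le\frac32$. The eigenvalues of $B_1,B_2,\dots$, listed block after block, form a sequence with $0<d_n\le a_n$. By Lemma \ref{l5}, $\bigoplus B_m$ is unitarily equivalent to a compression of $B$. Thus, on a closed subspace, the form $(Tf,g)$ is taken by an invertible change of variable to the form of $\bigoplus(I+\tau_mK_m)$. Pull back the coordinate chain of this direct sum. Restricting the forms \eqref{eGam} to the $m$-th block, we see that their norms are unbounded along the resulting chain. So $T$ is not factorable along it, a contradiction.

Hence $\Im T\in\Mac$. Let $T=T_1^*T_2$ be a factorization along a maximal chain. The operator $(T_1^*)^{-1}(\Re T)T_2^{-1}$ belongs to $I+\Mac$, and its compressions to the elements of the chain are invertible. By (GK) it is factorable, and therefore so is $\Re T$. Thus $\Re T$ is factorable along every chain.

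If $\Re T$ were wild, Theorem \ref{t5} would give $\Re T=A^*A$, where $A$ carries some continuous chain of multiplicity one to a chain of multiplicity two. Let $\Re T=A_1^*A_1$ be a factorization along the first chain. Then $AA_1^{-1}$ would be a unitary operator carrying the first chain to the second, which is impossible. So $T=\lambda I+K$ with $K\in\Mac$, and $\lambda\ne0$ because $T$ is invertible. \qed

\end{document}
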